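\documentclass[a4paper]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\tn}{\tilde n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\textbf{\large Exact simulation of time-changed stochastic differential equations\\ with general and state-dependent clocks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
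\maketitle

\begin{abstract}
This paper shows that time-changed stochastic differential equations with bounded coefficients and a uniformly elliptic, H\"older continuous diffusion matrix can be sampled on any deterministic time grid with no discretization error and at finite expected cost. The coefficients may depend on physical time. The time change may be the inverse of a subordinator with a general weakly scaling L\'evy density, and it may itself depend on time and position, as in subdiffusion of variable order. Only point evaluations of the data are used. On grids of mesh at most one, the expected cost is bounded by a constant multiple of that of the Euler--Maruyama scheme. We also obtain uniqueness in law, and we prove that the dependence of the cost on the time horizon is optimal in general.
\vspace{2mm}

\noindent\textbf{Keywords:} exact simulation; inverse subordinator; time-changed stochastic differential equations; variable-order subdiffusion; first passage; parametrix.
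\vspace{2mm}

\noindent\textbf{MSC (2020)}: Primary 65C30; Secondary 60H35, 60K50, 60G51, 65C05
\end{abstract}

\section{Introduction}

Let $D$ be a strictly increasing subordinator with Laplace exponent $\phi$, let $E$ be its inverse, and let $B$ be an independent Brownian motion. A particle following $B\circ E$ is trapped during each jump of $D$, which makes this process a basic model of subdiffusion. Adding a force and a variable diffusivity leads to the stochastic differential equations (SDEs)
\begin{align}
\dd X_t&=F(t,X_t)\,\dd E_t+G(t,X_t)\,\dd B_{E_t},\label{async}\\
\dd X_t&=F(E_t,X_t)\,\dd E_t+G(E_t,X_t)\,\dd B_{E_t},\label{sync}
\end{align}
whose coefficients are called \textit{asynchronous} and \textit{synchronous}, respectively. In a heterogeneous medium the traps vary too, so that the L\'evy measure of $D$ depends on time and on the position of the particle. The best-known example is subdiffusion of variable order $\alpha(t,x)$. Such processes arise as limits of continuous-time random walks and correspond to fractional Fokker--Planck equations of variable order; see \cite{BS,CGS,ST,Straka}.

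Bio\v{c}i\'c, Jin and Kobayashi \cite{BJK} recently analyzed the Euler--Maruyama scheme for \eqref{async} and \eqref{sync} on a deterministic grid of mesh $\Delta$; see \cite{JK,Zuo} for earlier results. For \eqref{async} with coefficients that are $\rho$-H\"older in time, they bounded the uniform mean-square error by a multiple of
\begin{equation}\label{BJKrate}
\Delta^{2\rho}+\phi(1/\Delta)^{-(1-\eps)},
\end{equation}
and they showed that one cannot take $\eps=0$. For an $\alpha$-stable subordinator the strong order is thus below $\alpha/2$, and it deteriorates as trapping becomes stronger. Their analysis also presupposes a way of sampling $E$ on the grid.

This paper has two goals: (i) to sample general time changes exactly, including those that depend on the solution, and (ii) to remove the discretization error from the simulated values of $X$.

Both are achieved by Theorem \ref{main}. It concerns a clock $D$ whose jumps of size $r$ occur at a rate $n(E_t,t,X_t,r)$ that satisfies weak scaling conditions in $r$ and mild regularity conditions. For any grid $0=t_0<\cdots<t_L=T$, it provides an algorithm whose output has exactly the law of $(E_{t_j},X_{t_j})_{j\le L}$. Apart from reading the grid and writing the output, the expected cost is at most
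\[
C\bigl(U(T)+\E[\RR]\bigr),\qquad U(T)\coloneqq\E[E_T],\qquad \RR\coloneqq\#\{j:E_{t_j}>E_{t_{j-1}}\}.
\]
For $\Delta\le1$ this reduces to $C\E[\RR]$, and $\RR$ is the number of steps in which the Euler--Maruyama scheme moves at all. Theorem \ref{sub} specializes the result to \eqref{async} and \eqref{sync} when $\phi$ is a complete Bernstein function with weak lower and upper scaling.

The closest earlier results are of two kinds. On the side of the clock, Bio\v{c}i\'c, Cede\~no-Gir\'on and Toaldo \cite{BCT} reduced the sampling of an inverse subordinator on a grid to that of a single first-passage event. Exact first-passage samplers are available for subordinators obtained from explicit ones, such as stable or gamma subordinators, by tempering, truncation and the addition of a compound Poisson process \cite{Chi16,GLM}. On the side of classical SDEs, exact simulation goes back to Beskos and Roberts \cite{BR}. Blanchet and Zhang \cite{BZ} treated multivariate diffusions at infinite expected cost, and Blanchet, Jin and Liu \cite{BJL} recently obtained finite expected cost for uniformly elliptic diffusions with bounded, differentiable coefficients.

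Through the duality principle of \cite{Kob}, these two kinds of samplers can be combined for \eqref{sync}. That route is closed for \eqref{async}: conditionally on $D$, the coefficients depend on the whole path of $D$ and jump at a dense set of times. For a state-dependent clock, one cannot even sample $D$ first. To our knowledge, Theorem \ref{main} gives the first exact sampler for \eqref{async} with general coefficients, even when the clock is stable, and the first for subdiffusion of continuously varying order. It also appears to give the first exact first-passage sampler that works from point values of a general L\'evy density.

Several ingredients of the proof are known. We use the Poisson estimator of an exponential \cite{BPRF} and the integral equation for infinitely divisible densities \cite{SvH}, which Chi \cite{Chi12} applied to exact sampling. We use the parametrix method for variable order \cite{KKS,Kol}, randomized in the manner of \cite{AK,BK}, and we identify the resulting series by the argument of Bass and Perkins \cite{BP}. Feeding a signed density estimator into a Bernoulli factory is an idea from \cite{BZ}. The main obstacle is that a factory needs a lower bound for the density comparable to the size of the estimator. Here no such bound holds when the particle travels unusually far or the clock advances unusually little. We show that in exactly these two regions the Chapman--Kolmogorov equation can be run as a subcritical branching recursion that involves no signs.

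Our assumptions allow more general dependence and rougher coefficients than those of \cite{BJK}, but they are more restrictive in other respects; see Remark \ref{scope}. Also, our statements concern the law of the solution, whereas \eqref{BJKrate} concerns approximation along a given path of the noise.

Section \ref{s2} constructs bounded unbiased estimators for densities of subordinators. Section \ref{s3} states and proves the main theorem, and Section \ref{s4} applies it to \eqref{async} and \eqref{sync}. Section \ref{s5} collects remarks. Section \ref{s6} shows that neither the term $U(T)$ nor the nondegeneracy of $G$ can be dropped.

\section{Densities associated with subordinators}\label{s2}

We work in the usual real-number model of exact simulation. The \textit{cost} of a procedure is its number of operations. An operation is an arithmetic operation, a comparison, a uniform random draw, or the evaluation at one point of an elementary function or of one of the given data.

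Fix $K\ge2$ and $0<\alpha_0\le\alpha_1<1$. The letters $c$ and $C$ denote positive constants that may change between occurrences. They depend only on $K,\alpha_0,\alpha_1$ and, from Section \ref{s3} on, the dimension $d$ and a H\"older exponent $\rho$. All of them come from explicit inequalities, and the algorithms may use them. We write $f\asymp g$ if $cg\le f\le Cg$.

A function $k$ is \textit{estimable within} $w$ if there is a randomized procedure of expected cost at most $C$ which, given the argument of $k$, returns $\hat k$ with
\[
\E[\hat k]=k\qquad\text{and}\qquad|\hat k|\le w.
\]
Separate calls always use independent randomness, so sums and products of estimable functions are estimable. A \textit{proposal} is a probability density that can be sampled and evaluated at cost at most $C$. We will often use importance sampling in the following form: if $k(y)$ is estimable within $w\,\Pi(y)$ for a proposal $\Pi$, then $\int k(y)\,\dd y$ is estimable within $w$.

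Let $m:(0,\infty)\to(0,\infty)$ and put $M(r)\coloneqq rm(r)$. Assume that $K^{-1}\le M(1)\le K$ and that, for all $0<r\le r'$,
\begin{equation}\label{mcond}
K^{-1}\Bigl(\frac{r'}r\Bigr)^{\alpha_0}\le\frac{M(r)}{M(r')}\le K\Bigl(\frac{r'}r\Bigr)^{\alpha_1},\qquad
\Bigl|\log\frac{m(r)}{m(r')}\Bigr|\le K\log\frac{r'}r.
\end{equation}

\begin{theorem}\label{frozen}
Let $S$ be the value at time $1$ of the driftless subordinator with L\'evy density $m$. Then $S$ has a density $f\in C^\infty(\R)$ with bounded derivatives, and the following statements hold.
\begin{enumerate}[(a)]
\item For $\tau>0$, both $f(\tau)$ and $(1+\tau)f'(\tau)$ are estimable within $C\min\{1,m(\tau)\}$ from evaluations of $m$.
\item For every $\eps>0$ there is $c_\eps=c_\eps(K,\alpha_0,\alpha_1)>0$ such that $f(\tau)\ge c_\eps m(\tau)$ for all $\tau\ge\eps$.
\item If $m_1,m_2$ are two such L\'evy densities, then $\sup|f_1-f_2|\le C\int_0^\infty(1\wedge r)|m_1(r)-m_2(r)|\,\dd r$.
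\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix $\xi>0$ and put $\mu\coloneqq M(1/\xi)$. We have $\E[e^{-i\xi S}]=e^{-\Phi(\xi)}$, where
\[
\Phi(\xi)=\int_0^\infty(1-e^{-iy})\frac{M(y/\xi)}y\,\dd y.
\]
By \eqref{mcond}, the integrand has modulus at most $2K\mu\min\{y^{-\alpha_1},y^{-1-\alpha_0}\}$. Its real part is nonnegative everywhere and at least $c\mu$ on $[1,2]$. Estimate the integral over $[1,2]$ with a uniform point, and the rest with a point drawn from the normalized upper bound. The sum $\Xi$ of the two estimates satisfies
\[
\E[\Xi]=\Phi(\xi),\qquad\re\Xi\ge c_1\mu,\qquad|\Xi|\le C_1\mu,
\]
where we take $C_1>c_1$. In particular,
\begin{equation}\label{decay}
\re\Phi(\xi)\ge c_1\mu\ge c\xi^{\alpha_0},\qquad\xi\ge1.
\end{equation}
This gives the smoothness of $f$ and the formula
\begin{equation}\label{fourier}
f^{(k)}(\tau)=\frac1\pi\re\int_0^\infty(i\xi)^ke^{i\xi\tau-\Phi(\xi)}\,\dd\xi.
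\end{equation}

Let $\kappa\coloneqq C_1^2\mu/c_1$ and $\theta\coloneqq(1-c_1^2/C_1^2)^{1/2}$. Expanding the square shows that $|1-\Xi/\kappa|\le\theta$. If $J$ is Poisson with mean $\theta\kappa$ and $\Xi_1,\Xi_2,\ldots$ are independent copies of $\Xi$, then
\[
e^{-(1-\theta)\kappa}\prod_{j=1}^J\frac{1-\Xi_j/\kappa}\theta
\]
has mean $e^{-\Phi(\xi)}$ and modulus at most $e^{-c\mu}$. Its expected cost is at most $C(1+\mu)\le C(1+\xi)$. Insert it into \eqref{fourier} and draw $\xi$ from the density $2(1+\xi)^{-3}$, which has finite mean. By \eqref{decay}, $f$ and $f'$ are then estimable within $C$. We call this the direct estimator.

To obtain the decay in $\tau$, differentiate the Laplace transform of $S$. This gives the classical identity
\begin{equation}\label{steutel}
\tau f(\tau)=\int_0^\tau M(\tau-r)f(r)\,\dd r.
\end{equation}
Put $k(\tau)\coloneqq\tau f'(\tau)$. Since $f$ is smooth and vanishes on $(-\infty,0]$, differentiating \eqref{steutel} yields $f(\tau)+k(\tau)=\int_0^\tau M(\tau-r)f'(r)\,\dd r$, that is,
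\begin{equation}\label{steutel2}
k(\tau)=(M(\tau)-1)f(\tau)+\int_0^\tau\frac{M(\tau-r)-M(\tau)}r\,k(r)\,\dd r.
\end{equation}
The quotient has modulus at most $CM(\tau-r)/\tau$. For $r\le\tau/2$ this follows from the second condition in \eqref{mcond}, and for $r>\tau/2$ from the first. Substituting \eqref{steutel} into \eqref{steutel2}, we see that $\mathbf f\coloneqq(f,k)^\top$ satisfies
\begin{equation}\label{vector}
\mathbf f(\tau)=\int_0^\tau Q(\tau,r)\mathbf f(r)\,\dd r,\qquad\|Q(\tau,r)\|\le C\frac{M(\tau-r)}\tau,\qquad\tau\ge1,
\end{equation}
for an explicit $2\times2$ matrix $Q$.

Let $R\ge1$ and $\tau>2R$. Let $\Pi$ be the equal mixture of the densities $\alpha_0R^{\alpha_0}r^{-1-\alpha_0}$ on $(R,\infty)$ and $(1-\alpha_1)\tau^{\alpha_1-1}(\tau-r)^{-\alpha_1}$ on $(0,\tau)$. If $r\le\tau/2$, then $\|Q(\tau,r)\|\le Cm(\tau)$. If $r>\tau/2$, then $m(r)\le Cm(\tau)$ and $M(\tau-r)\le CR^{-\alpha_0}(\tau/(\tau-r))^{\alpha_1}$. Since also $m(r)\le Cr^{-1-\alpha_0}$ for $r>R$, we obtain
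\[
\|Q(\tau,r)\|\,m(r)\le CR^{-\alpha_0}m(\tau)\Pi(r),\qquad R<r<\tau.
\]
Fix $R$ so that $CR^{-\alpha_0}\le1/4$ in this inequality.

For $\tau\le2R$, use the direct estimator. For $\tau>2R$, estimate the part of \eqref{vector} over $(0,R)$ within $Cm(\tau)$, using a uniform point and the direct estimator. Then, with probability $1/2$, draw $r$ from $\Pi$ and, if $R<r<\tau$, add $2Q(\tau,r)\hat{\mathbf f}(r)/\Pi(r)$, where $\hat{\mathbf f}(r)$ is computed recursively.

The expected number of calls is at most $2$. Choose $C'$ so that the non-recursive part is at most $C'm(\tau)/2$ for every $\tau>R$. Induction on the depth gives $|\hat{\mathbf f}(\tau)|\le C'm(\tau)$ for $\tau>R$. Finally, the supremum of $|\E[\hat{\mathbf f}]-\mathbf f|/m$ over any bounded interval $(R,\tau_0]$ is finite, and by \eqref{vector} it is at most a quarter of itself. Hence the estimator is unbiased, and (a) follows.

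(b) By \eqref{steutel} and \eqref{mcond}, $f(\tau)\ge K^{-1}m(\tau)\P(S<\tau)$. For $\ell\le1$, the jumps smaller than $\ell$ have total mean at most $C\ell^{1-\alpha_1}$, and the probability that there is no larger jump is at least $\exp(-C\ell^{-\alpha_1})$. Choose $\ell$ with $C\ell^{1-\alpha_1}\le\eps/2$. Independence and Markov's inequality give $\P(S<\eps)\ge\frac12\exp(-C\ell^{-\alpha_1})$.

(c) We have $|\Phi_1(\xi)-\Phi_2(\xi)|\le2(1+\xi)\int(1\wedge r)|m_1-m_2|\,\dd r$. By \eqref{decay}, $|e^{-\Phi_1}-e^{-\Phi_2}|\le C|\Phi_1-\Phi_2|e^{-c\xi^{\alpha_0}}$. Now use \eqref{fourier}.
\end{proof}

\section{Exact simulation of time-changed SDEs: the \textit{state-dependent} case}\label{s3}

We write $\zeta=(u,t,x)\in\R\times\R\times\R^d$, where $u$ is operational time, $t$ is physical time and $x$ is position. The data are a continuous vector field $F(\zeta)$, a measurable $d\times d$ matrix $G(\zeta)$ with $a\coloneqq GG^\top$, and a measurable jump rate $n(\zeta,r)$, $r>0$, that is continuous in $\zeta$. We assume that for some $\rho\in(0,1)$, all $\zeta,\zeta'$ and all $0<r\le r'\le1$,
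\begin{gather}
|F(\zeta)|\le K,\qquad K^{-1}I\le a(\zeta)\le KI,\qquad\|a(\zeta)-a(\zeta')\|\le K|\zeta-\zeta'|^\rho,\label{A1}\\
K^{-1}\le n(\zeta,1)\le K,\qquad K^{-1}\Bigl(\frac{r'}r\Bigr)^{\alpha_0}\le\frac{r\,n(\zeta,r)}{r'n(\zeta,r')}\le K\Bigl(\frac{r'}r\Bigr)^{\alpha_1},\label{A2}\\
\Bigl|\log\frac{n(\zeta,r)}{n(\zeta,r')}\Bigr|\le K\log\frac{r'}r,\qquad
\Bigl|\log\frac{n(\zeta,r)}{n(\zeta',r)}\Bigr|\le K|\zeta-\zeta'|^\rho\log\frac er,\label{A3}\\
0\le n(\zeta,s)\le Ks^{-1-\alpha_0}\qquad\text{for }s>1.\label{A4}
\end{gather}
Let $\tn(\zeta,r)\coloneqq n(\zeta,r)$ for $r\le1$ and $\tn(\zeta,r)\coloneqq n(\zeta,1)r^{-1-\alpha_0}$ for $r>1$, and put $N(\zeta,r)\coloneqq r\tn(\zeta,r)$. Then $n\le K^2\tn$, and $\tn(\zeta,\cdot)$ satisfies \eqref{mcond} on all of $(0,\infty)$. We include among the data a measurable function $\psi>0$ such that
\begin{equation}\label{A5}
K^{-1}\le vN(\zeta,\psi(\zeta,v))\le K,\qquad0<v\le1.
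\end{equation}
It gives the typical advance of the clock in operational time $v$. Remark \ref{nopsi} shows how to compute it from $n$.

The main example is the variable-order kernel
\[
n(\zeta,r)=\frac{\alpha(\zeta)}{\Gamma(1-\alpha(\zeta))}\,r^{-1-\alpha(\zeta)},\qquad\psi(\zeta,v)=v^{1/\alpha(\zeta)},
\]
where $\alpha$ is H\"older continuous with values in $[\alpha_0,\alpha_1]$. One may temper it at a bounded H\"older continuous rate. Another example is the distributed-order kernel $\int w(\zeta,\alpha)r^{-1-\alpha}\mu(\dd\alpha)$, where $\mu$ is a probability measure on $[\alpha_0,\alpha_1]$ and $\log w$ is bounded and uniformly H\"older continuous in $\zeta$.

A \textit{solution started at} $\zeta=(u,t,x)$ is a c\`adl\`ag process $Z_w=(w,D_w,Y_w)$, $w\ge u$, with $Z_u=\zeta$, that solves the martingale problem on $C_c^\infty$ for
\[
\LL\chi(\zeta)=\partial_u\chi+F\cdot\nabla_x\chi+\tfrac12\tr(a\nabla_x^2\chi)+\int_0^\infty\bigl(\chi(u,t+r,x)-\chi(\zeta)\bigr)n(\zeta,r)\,\dd r.
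\]
Equivalently \cite[Theorem II.2.42]{JS}, $\dd Y_w=F(Z_w)\,\dd w+G(Z_w)\,\dd B_w$ for a Brownian motion $B$, and $D-t$ is the sum of its jumps, which have compensator $n(Z_w,r)\,\dd w\,\dd r$. The martingale problem for a L\'evy-type operator with bounded coefficients, continuous symbol and no killing has a solution from every starting point \cite[Theorem 3.24]{BSW}, and $\LL$ is such an operator. We do not assume uniqueness. We only use the standard fact that a solution, conditioned on its past at a finite stopping time, is again a solution.

Take a solution started at $(0,0,x_0)$. The jump rate is infinite, so $D$ is strictly increasing, and $D_w\to\infty$ by Lemma \ref{clock} below. Define the continuous processes
\[
E_t\coloneqq\inf\{w:D_w>t\},\qquad X_t\coloneqq Y_{E_t}.
\]
Since $D_{E_t}=t$ for $\dd E$-almost every $t$, the time-change formula for stochastic integrals \cite{Kob} gives
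\begin{equation}\label{general}
\dd X_t=F(E_t,t,X_t)\,\dd E_t+G(E_t,t,X_t)\,\dd B_{E_t}.
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{A1}--\eqref{A5}. Then the law of $(E,X)$ is uniquely determined by $x_0$ and the data. Moreover, there is an algorithm which, given $0=t_0<t_1<\cdots<t_L=T$, terminates almost surely and returns a random vector with exactly the law of
\[
\bigl(E_{t_j},\,X_{t_j},\,D_{E_{t_j}-},\,D_{E_{t_j}}\bigr)_{1\le j\le L}.
\]
It accesses the data only through point evaluations of $F$, $a$, $n$ and $\psi$. Apart from $CL$ operations for reading the grid and writing the output, its expected cost is at most
\begin{equation}\label{cost}
C\bigl(U(T)+\E[\RR]\bigr),
\end{equation}
where $U(T)=\E[E_T]\le C(1+T)$ and $\RR=\#\{j:E_{t_j}>E_{t_{j-1}}\}\le L$. If the mesh is at most $1$, then \eqref{cost} may be replaced by $C\E[\RR]$.
\end{theorem}

The proof needs three lemmas and two propositions. The first lemma says that the clock crosses a given level by a jump.

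\begin{lemma}\label{clock}
Consider a solution started at $(u,t,x)$. Let $\delta>0$ and $\sigma\coloneqq\inf\{w:D_w>t+\delta\}$. Then $\E[\sigma-u]\le C(1+\delta)$. If $\delta\le1/2$, then $D_{\sigma-}<t+\delta<D_\sigma$ almost surely.
\end{lemma}

\begin{proof}
Jumps with size in $(1/2,1]$ occur at rate at least $c$, and at most $2\delta+1$ of them occur up to time $\sigma$. The compensation formula gives the first claim.

Let $\delta\le1/2$ and let $\sigma_1$ be the first time at which $D\ge t+\delta/2$. Then $\sum_{w\le\sigma_1}\min\{1,(D_w-D_{w-})/\delta\}\ge1/2$. By \eqref{A2} and \eqref{A4}, for every $\zeta$,
\[
\int_0^\infty\min\{1,r/\delta\}\,n(\zeta,r)\,\dd r\le CN(\zeta,\delta)\le C\int_\delta^{2\delta}n(\zeta,r)\,\dd r.
\]
So the expected number of jumps larger than $\delta$ up to time $\sigma_1$ is at least $c$. There is at most one such jump, and it takes $D$ from strictly below $t+\delta$ to strictly above it. Almost surely no jump lands exactly at $t+\delta$, since the compensator has a density. Hence either $D$ has crossed the level strictly by time $\sigma_1$, which has probability at least $c$, or $D_{\sigma_1}<t+\delta$. In the latter case we repeat the argument from $Z_{\sigma_1}$ with the remaining distance. The probability of $k$ successive failures is at most $(1-c)^k$.
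\end{proof}

\subsection{Comparison of scales}

Put $\beta\coloneqq\min\{\rho/4,\alpha_0/2\}$. For $b>0$, let $\varpi_b(r)\coloneqq\beta b^\beta(b+r)^{-1-\beta}$ for $r>0$ and $\varpi_b(r)\coloneqq0$ otherwise. This is a proposal. For $0<v\le1$ and $\tau>0$, define
\[
A(\zeta;v,\tau)\coloneqq\min\bigl\{1/\psi(\zeta,v),\ v\tn(\zeta,\tau)\bigr\}.
\]
With $\psi=\psi(\zeta,v)$, weak scaling and \eqref{A5} give
\begin{gather}
cv^{1/\alpha_0}\le\psi\le Cv,\qquad\psi(\zeta,v')\asymp\psi\quad\text{for }v/2\le v'\le v,\label{psi}\\
A(\zeta;v,\tau)\asymp v\tn(\zeta,\tau\vee\psi)\le C\psi^{\alpha_0}(\psi+\tau)^{-1-\alpha_0}.\label{Asize}
\end{gather}
In particular, $A\asymp1/\psi$ for $\tau\le\psi$. Since $2\beta\le\alpha_0$ and $\psi\le Cv$, we also have
\begin{equation}\label{Apareto}
A(\zeta;v,\tau)\le C\varpi_\psi(\tau),\qquad(v^\beta+\tau^\beta)A(\zeta;v,\tau)\le Cv^\beta\varpi_\psi(\tau).
\end{equation}

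The symbol $\Lambda_v(z)$ stands for $C\exp\{C(|z|/\sqrt v)^\rho\}$, with $C$ again allowed to change. Products and fixed powers of such factors are of the same form. Because $\rho<1$, the product $\Lambda_v(z)e^{-c|z|/\sqrt v}$ is bounded.

\begin{lemma}\label{base}
Let $v,\tau\in(0,1]$. Suppose that $\zeta_1$ and $\zeta_2$ differ by at most $v$ in operational time, by at most $\tau$ in physical time, and by $z$ in position. Write $\psi_i=\psi(\zeta_i,v)$.
\begin{enumerate}[(a)]
\item If $r\ge\tau$ and $r\ge\psi_1\wedge\psi_2$, then $N(\zeta_1,r)\le\Lambda_v(z)N(\zeta_2,r)$.
\item If $\tau\le\psi_1\vee\psi_2$, then $\psi_1\le\Lambda_v(z)\psi_2$.
\item $A(\zeta_1;v,\tau)\le\Lambda_v(z)A(\zeta_2;v,\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{A3}, for every $r>0$,
\begin{equation}\label{logratio}
\Bigl|\log\frac{N(\zeta_1,r)}{N(\zeta_2,r)}\Bigr|\le K(v^\rho+\tau^\rho+|z|^\rho)\bigl(1+\log^+(1/r)\bigr).
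\end{equation}
In case (a), the last factor is at most $\log(e/\tau)$, and by \eqref{psi} it is at most $C\log(e/v)$. As $\tau^\rho\log(e/\tau)$ and $v^{\rho/2}\log(e/v)$ are bounded, (a) follows.

In case (b), we have $\tau\le Cv$, so \eqref{logratio} gives $N(\zeta_1,\psi_1)\le\Lambda_v(z)N(\zeta_2,\psi_1)$. If $\psi_1\ge\psi_2$, then weak scaling and \eqref{A5} yield
\[
(\psi_1/\psi_2)^{\alpha_0}\le KN(\zeta_2,\psi_2)/N(\zeta_2,\psi_1)\le\Lambda_v(z).
\]
For (c), combine \eqref{Asize} with (a) if $\tau>\psi_2$. If $\tau\le\psi_2$, combine it with (b), with the indices exchanged.
\end{proof}

Let $h\in(0,1]$ be a small number to be fixed later. Until then, constants do not depend on $h$. We call $(\zeta,\zeta')$ an \textit{admissible pair} if
\[
\zeta'-\zeta=(v,\tau,z),\qquad0<v\le h,\quad0<\tau<h.
\]
A point $\eta$ is \textit{intermediate} if $(\zeta,\eta)$ and $(\eta,\zeta')$ are both admissible. We then write $\eta-\zeta=(v_1,\tau_1,z_1)$, $\zeta'-\eta=(v_2,\tau_2,z_2)$, and
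\begin{gather*}
A\coloneqq A(\zeta';v,\tau),\qquad A_1\coloneqq A(\eta;v_1,\tau_1),\qquad A_2\coloneqq A(\zeta';v_2,\tau_2),\\
b_1\coloneqq\psi\bigl(\zeta+(0,0,z_1),v_1\bigr),\qquad b_2\coloneqq\psi(\zeta',v_2).
\end{gather*}
Neither $b_1$ nor $b_2$ depends on $\tau_1$. By Lemma \ref{base}(c) and \eqref{Apareto},
\begin{equation}\label{pieces}
A_1\le C\varpi_{b_1}(\tau_1),\qquad(v_2^\beta+\tau_2^\beta)A_2\le Cv_2^\beta\varpi_{b_2}(\tau_2).
\end{equation}

\begin{lemma}\label{threeP}
For every intermediate point, $A_2\le C(v_2/v)A$ or $A_1\le\Lambda_v(z_2)A$.
\end{lemma}

\begin{proof}
Suppose first that $\tau\le\psi(\zeta',v)$, so that $A\asymp1/\psi(\zeta',v)$. If $v_2>v/2$, the first inequality follows from \eqref{psi}. Otherwise $v_1\ge v/2$, and Lemma \ref{base}(b) gives
\begin{equation}\label{smalltau}
A_1\le C/\psi(\eta,v)\le\Lambda_v(z_2)A.
\end{equation}
Suppose next that $\tau>\psi(\zeta',v)$, so that $A\asymp v\tn(\zeta',\tau)$. If $\tau_2\ge\tau/2$, then $A_2\le Cv_2\tn(\zeta',\tau)$, which is the first inequality. Otherwise $A_1\le Cv\tn(\eta,\tau)$, and Lemma \ref{base}(a) gives the second.
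\end{proof}

\subsection{A signed estimator of the transition density}

Let $g_v$ be the centered Gaussian density with covariance $2KvI$. For an admissible pair, put
\[
W(\zeta,\zeta')\coloneqq A(\zeta';v,\tau)g_v(z).
\]
Let $f_{\zeta',v}$ be the density at time $v$ of the driftless subordinator with L\'evy density $\tn(\zeta',\cdot)$, and let $\gamma_{\zeta',v}$ be the centered Gaussian density with covariance $va(\zeta')$. The kernel with coefficients frozen at the endpoint is
\[
q(\zeta,\zeta')\coloneqq f_{\zeta',v}(\tau)\gamma_{\zeta',v}(z).
\]

\begin{proposition}\label{density}
For all sufficiently small $h$, there is a function $p$ on admissible pairs with the following properties.
\begin{enumerate}[(a)]
\item $p$ is estimable within $CW$, and $|p-q|\le Ch^\beta W$.
\item For every solution started at $\zeta=(u,t,x)$ and every $v\in(0,h]$, the law of $(D_{u+v}-t,Y_{u+v}-x)$, restricted to $[0,h)\times\R^d$, has density $(\tau,z)\mapsto p(\zeta,\zeta+(v,\tau,z))$.
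\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{The frozen kernel}: Write $f=f_{\zeta',v}$, $\gamma=\gamma_{\zeta',v}$ and $\psi=\psi(\zeta',v)$. Apply Theorem \ref{frozen} to $m(r)=v\psi\,\tn(\zeta',\psi r)$ and rescale. We find that, for $s>0$,
\begin{equation}\label{fest}
f(s)\ \text{ and }\ (s+\psi)f'(s)\ \text{ are estimable within }CA(\zeta';v,s).
\end{equation}
Both functions vanish for $s\le0$. Since $\gamma(z)\le Cg_v(z)e^{-|z|^2/(4Kv)}$, the kernel $q$ is estimable within $C_2W$ for some constant $C_2$.

\medskip\noindent
\textbf{The error kernel}: Let $H(\zeta,\zeta')$ be the result of applying $\LL$ to $q(\cdot,\zeta')$ at $\zeta$, and put $\nu(r)\coloneqq\tn(\zeta,r)-\tn(\zeta',r)$. The forward equations for $f$ and $\gamma$ give, for $\tau\le1$,
\begin{align*}
H={}&f(\tau)\Bigl[\tfrac12\tr\bigl((a(\zeta)-a(\zeta'))\nabla^2\gamma(z)\bigr)-F(\zeta)\cdot\nabla\gamma(z)-\gamma(z)\int_1^\infty(n-\tn)(\zeta,r)\,\dd r\Bigr]\\
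&+\gamma(z)\int_0^\infty\bigl(f(\tau-r)-f(\tau)\bigr)\nu(r)\,\dd r.
\end{align*}
Both $q$ and $H$ vanish when $\tau\le0$. We claim that, on admissible pairs, $H$ is estimable within
\begin{equation}\label{WH}
W_H(\zeta,\zeta')\coloneqq C\,\frac{v^\beta+\tau^\beta}v\,A\,g_v(z)\,e^{-|z|^2/(8Kv)}.
\end{equation}
For the first line of $H$, this follows from \eqref{fest}, \eqref{A1}, \eqref{A4} and the bounds $|\nabla\gamma|\le C|z|\gamma/v$ and $\|\nabla^2\gamma\|\le C(1+|z|^2/v)\gamma/v$.

For the second line, let $b\coloneqq\tau\vee\psi$. By \eqref{Asize}, $\tn(\zeta',b)\le CA/v$ and $bA\le C$. By \eqref{logratio},
\[
|\nu(r)|\le K(v^\rho+\tau^\rho+|z|^\rho)\Bigl(1+\log^+\frac1b\Bigr)\Bigl(1+\log^+\frac br\Bigr)\bigl(\tn(\zeta,r)+\tn(\zeta',r)\bigr).
\]
The product of the first two parentheses is at most $(v^\beta+\tau^\beta)\Lambda_v(z)$. Compare each $\tn(\cdot,r)$ with $\tn(\cdot,b)$ by weak scaling, and then compare $\tn(\zeta,b)$ with $\tn(\zeta',b)$ by Lemma \ref{base}(a). With $\alpha_2\coloneqq(1+\alpha_1)/2<1$, this gives
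\[
|\nu(r)|\le\Theta\max\bigl\{(b/r)^{1+\alpha_2},(b/r)^{1+\alpha_0}\bigr\},\qquad\Theta\coloneqq\Lambda_v(z)\frac{v^\beta+\tau^\beta}vA.
\]
Write the integral in the second line as
\[
-\int_0^{b/2}\!\!\int_0^1rf'(\tau-\theta r)\nu(r)\,\dd\theta\,\dd r+\int_{b/2}^\infty f(\tau-r)\nu(r)\,\dd r-\int_{b/2}^\infty f(\tau)\nu(r)\,\dd r.
\]
In the first term, $f'(\tau-\theta r)$ is estimable within $CA/b$, because either $b=\psi$ or $\tau-\theta r\ge\tau/2$. The three integrands are therefore estimable within
\[
C\Theta\,b^{-1}(r/b)^{-\alpha_2},\qquad C\Theta\,\varpi_\psi(\tau-r),\qquad C\Theta\,b^{-1}(r/b)^{-1-\alpha_0},
\]
respectively. On its domain of integration, each bound is at most $C\Theta$ times a proposal. Multiplying by $\gamma(z)$ and absorbing $\Lambda_v(z)$ proves \eqref{WH}.

\medskip\noindent
\textbf{The series}: Given an admissible pair, define a proposal $\Pi(\eta)$ in three stages. Draw $v_2$ from $\beta v^{-\beta}v_2^{\beta-1}$ on $(0,v)$. Next draw $z_1$ from the Gaussian density $g_{v_1}(z_1)g_{v_2}(z-z_1)/g_v(z)$. Finally draw $\tau_1$ from
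\begin{equation}\label{tauprop}
\tfrac12\bigl(\varpi_{b_1}(\tau_1)+\varpi_{b_2}(\tau-\tau_1)\bigr).
\end{equation}
By Lemma \ref{threeP} and \eqref{pieces},
\[
A_1\,\frac{v_2^\beta+\tau_2^\beta}{v_2}\,A_2\le Ch^\beta v^{-1}A\,\varpi_{b_1}(\tau_1)+\Lambda_v(z_2)\,v_2^{\beta-1}A\,\varpi_{b_2}(\tau_2).
\]
Both $h^\beta v^{-1}$ and $v_2^{\beta-1}$ are at most $h^\beta v^{-\beta}v_2^{\beta-1}$. Moreover, $\Lambda_v(z_2)e^{-|z_2|^2/(8Kv_2)}\le C$, since $v_2\le v$. Hence, for intermediate $\eta$,
\begin{equation}\label{contract}
W(\zeta,\eta)W_H(\eta,\zeta')\le C_3h^\beta\,W(\zeta,\zeta')\Pi(\eta).
\end{equation}

Take $h$ so small that $C_3h^\beta\le1/4$. Let $*$ denote composition of kernels by integration over intermediate points, and set $p\coloneqq\sum_{k\ge0}q*H^{*k}$. By \eqref{contract}, the $k$th term is at most $C_2(C_3h^\beta)^kW$ in absolute value. Thus $p=q+p*H$ and $|p-q|\le Ch^\beta W$.

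To estimate $p(\zeta,\zeta')$, first compute $\hat q(\zeta,\zeta')$. Then, with probability $1/2$, draw $\eta$ from $\Pi$ and, if it is intermediate, add $2\hat p(\zeta,\eta)\hat H(\eta,\zeta')/\Pi(\eta)$, where $\hat p$ is computed recursively. The contribution of depth $k$ has mean $q*H^{*k}$ and modulus at most $2^{-k}C_2W$. The expected number of calls is at most $2$. This proves (a).

\medskip\noindent
\textbf{Identification}: Lemma \ref{base}(c) lets us move the base point of $A$ to the start of a pair. Together with \eqref{Apareto}, it gives, for admissible $(\eta,\zeta')$ with $\zeta'-\eta=(v,\tau,z)$,
\begin{equation}\label{L1}
q(\eta,\zeta')\le C\varpi_{\psi(\eta,v)}(\tau)g_v(z),\qquad|H(\eta,\zeta')|\le Cv^{\beta-1}\varpi_{\psi(\eta,v)}(\tau)g_v(z).
\end{equation}

We first check that $q$ is an approximate identity. Let $q^\circ(\tau,z)\coloneqq f_{\eta,v}(\tau)\gamma_{\eta,v}(z)$. This is a probability density obeying the first bound in \eqref{L1}, so it concentrates at the origin as $v\downarrow0$, uniformly in $\eta$. Now write $\psi=\psi(\eta,v)$. Outside the box $\{\tau\le R\psi,\ |z|\le R\sqrt v\}$, the masses of $q$ and $q^\circ$ on $\{\tau<h\}$ are uniformly small when $R$ is large. Inside the box, \eqref{psi} and \eqref{logratio} show that
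\[
\Bigl|\log\frac{\tn(\zeta',\psi r)}{\tn(\eta,\psi r)}\Bigr|\le o(1)\bigl(1+\log^+(1/r)\bigr)\qquad\text{as }v\downarrow0,
\]
uniformly for fixed $R$. Apply Theorem \ref{frozen}(c), with $2K$ in place of $K$, to $v\psi\,\tn(\zeta',\psi\,\cdot)$ and $v\psi\,\tn(\eta,\psi\,\cdot)$. It gives $\psi\sup|f_{\zeta',v}-f_{\eta,v}|\to0$. By \eqref{A1}, also $v^{d/2}\sup|\gamma_{\zeta',v}-\gamma_{\eta,v}|\to0$. Consequently,
\begin{equation}\label{approxid}
\sup_\eta\int_0^h\!\!\int_{\R^d}\bigl|q(\eta,\eta+(v,\tau,z))-q^\circ(\tau,z)\bigr|\,\dd z\,\dd\tau\longrightarrow0\qquad\text{as }v\downarrow0.
\end{equation}

Now take a solution started at $\zeta$, and let $\zeta'=(u+v,t',x')$ with $t'<t+h$. On operational times in $[u,u+v-\eps]$, the function $q(\cdot,\zeta')$ is smooth with bounded derivatives. It\^o's formula gives
\[
\E\bigl[q(Z_{u+v-\eps},\zeta')\bigr]=q(\zeta,\zeta')+\int_0^{v-\eps}\E\bigl[H(Z_{u+v_1},\zeta')\bigr]\,\dd v_1.
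\]
Multiply by $\chi(t',x')$, where $\chi\in C_c((-\infty,t+h)\times\R^d)$, integrate, and let $\eps\downarrow0$. The process $Z$ has no fixed jump times, so by \eqref{approxid} the left side tends to $\E[\chi(D_{u+v},Y_{u+v})]$. The right side converges by \eqref{L1}.

Thus the restricted laws in (b), viewed as a family of measures indexed by $v$, solve the same equation $p=q+p*H$ as $p$. The measures with densities $p$ have uniformly bounded total variation, by (a), Lemma \ref{base}(c) and \eqref{Apareto}. By \eqref{L1}, the supremum over $v\le h$ of the total variation of the difference is at most $Ch^\beta$ times itself. It therefore vanishes when $h$ is small.
\end{proof}

\subsection{Removal of the signs}

Let $\lambda_v$ be the probability density on $\R^d$ proportional to $e^{-|z|/\sqrt v}$. It is a proposal, and $g_v\le C\lambda_v$. We can therefore fix $C_4$ so that
\[
V(\zeta,\zeta')\coloneqq C_4A(\zeta';v,\tau)\lambda_v(z)
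\]
satisfies $|\hat p|\le V$ on admissible pairs.

We use the following theorem of Huber \cite{Huber}. Given $\kappa\in(0,1)$ and a coin whose unknown success probability $\theta$ satisfies $2\theta\le1-\kappa$, one can generate a Bernoulli$(2\theta)$ variable with at most $19/\kappa$ flips on average. The procedure uses a bounded number of operations per flip.

\begin{proposition}\label{coin}
One can choose $h=h(d,K,\rho,\alpha_0,\alpha_1)>0$ and a procedure of expected cost at most $C$ that returns $0$ or $1$ for each admissible pair, such that for every $\zeta$, every $v\in(0,h]$ and almost every $(\tau,z)$, it returns $1$ with probability $p(\zeta,\zeta')/V(\zeta,\zeta')$.
\end{proposition}

\begin{proof}
For $\eps\in(0,1)$, call an admissible pair \textit{central} if $\tau\ge\eps\psi(\zeta',v)$ and $|z|\le\sqrt v/\eps$.

\medskip\noindent
\textbf{Pairs that are not central}: Consider intermediate points with $v_1=v_2=v/2$. Since $\sqrt2(|z_1|+|z_2|)-|z|\ge(|z|+|z_2|)/5$,
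\begin{equation}\label{laplace}
\Lambda_v(z_2)\lambda_{v/2}(z_1)\lambda_{v/2}(z_2)\le Ce^{-|z|/(5\sqrt v)}\lambda_v(z)\lambda_{100v}(z_2).
\end{equation}
If $|z|>\sqrt v/\eps$, the exponential factor is at most $5\eps$, while Lemma \ref{threeP} and \eqref{pieces} give
\[
A_1A_2\le\Lambda_v(z_2)A\bigl(\varpi_{b_1}(\tau_1)+\varpi_{b_2}(\tau_2)\bigr).
\]
If instead $\tau<\eps\psi(\zeta',v)$, then $A_2\le C/\psi(\zeta',v)\le C\eps/\tau$, and \eqref{smalltau} gives
\[
A_1A_2\le\eps\Lambda_v(z_2)A/\tau.
\]
Let $\Pi$ be the proposal that draws $z_2$ from $\lambda_{100v}$ and then draws $\tau_1$ from \eqref{tauprop} in the first case and uniformly on $(0,\tau)$ in the second. In both cases, \eqref{laplace} yields
\begin{equation}\label{subcrit}
V(\zeta,\eta)V(\eta,\zeta')\le C\eps\,V(\zeta,\zeta')\Pi(\eta),
\end{equation}
where $C$ depends on neither $\eps$ nor $h$. Fix $\eps$ so that $C\eps\le1/4$.

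For a pair that is not central, the procedure draws $\eta$ from $\Pi$. If $\eta$ is intermediate, then with probability
\[
\frac{V(\zeta,\eta)V(\eta,\zeta')}{V(\zeta,\zeta')\Pi(\eta)}\le\frac14
\]
it calls itself on $(\zeta,\eta)$ and on $(\eta,\zeta')$ and returns the product of the results. In all other cases it returns $0$.

\medskip\noindent
\textbf{Central pairs}: With $\eps$ now fixed, Theorem \ref{frozen}(b) and ellipticity give $q\ge2\kappa V$ on central pairs, for a constant $\kappa\in(0,1)$ independent of $h$. Since $|p-q|\le Ch^\beta V$, we can fix $h$ so that $p\ge\kappa V$ there. Compute $\hat p$ and flip a coin with success probability $(1-\hat p/V)/2$. The unconditional success probability $\theta$ satisfies $2\theta=1-p/V\le1-\kappa$. Apply Huber's theorem to independent copies of this coin and return the complement of the result. This is a Bernoulli$(p/V)$ variable, and by Wald's identity its expected cost is at most $C$.

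\medskip\noindent
\textbf{Cost and correctness}: Each call makes at most $1/2$ further calls on average. The expected number of calls at depth $k$ is thus at most $2^{-k}$, and the expected total cost is at most $C$.

Apply Proposition \ref{density}(b) at the start and, conditionally, at time $u+v/2$. For every $\zeta$ and $v$ and almost every $(\tau,z)$, we obtain $p(\zeta,\zeta')\ge0$ and
\begin{equation}\label{CK}
p(\zeta,\zeta')=\int_0^\tau\!\!\int_{\R^d}p(\zeta,\eta)p(\eta,\zeta')\,\dd z_1\,\dd\tau_1,\qquad\eta=\zeta+(v/2,\tau_1,z_1).
\end{equation}
For the analysis only, replace all calls at depth $k$ by ideal Bernoulli$(p^+/V)$ variables. By induction on $k$, using \eqref{CK} and Fubini's theorem, the modified procedure has success probability $p/V$ in the almost-everywhere sense of the statement. It differs from the actual procedure with probability at most $2^{-k}$. Let $k\to\infty$.
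\end{proof}

\subsection{First passage and completion of the proof}

From now on $h$ is fixed as in Proposition \ref{coin}, and constants may depend on it.

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{One step}: Consider a solution started at $\zeta=(u,t,x)$, let $0<\delta\le h/2$, and let $\sigma$ be the passage time over $t+\delta$. A \textit{step} runs the solution until $\sigma\wedge(u+h)$. By Lemma \ref{clock}, Proposition \ref{density}(b) and the compensation formula, the law of its outcome is the sum of two parts. As before, $\zeta'=\zeta+(v,\tau,z)$.
\begin{enumerate}[(i)]
\item \textit{No passage.} Here $v=h$, the step ends at $\zeta'$, and $(\tau,z)$ has density $p(\zeta,\zeta')$ on $\{0<\tau<\delta\}$.
\item \textit{Passage.} The step ends with a jump from $\zeta'$ to $\zeta'+(0,r,0)$, and $(v,\tau,z,r)$ has density $p(\zeta,\zeta')n(\zeta',r)$ on $\{0<v\le h,\ 0<\tau<\delta<\tau+r\}$.
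\end{enumerate}
We dominate both densities by multiples of proposals, uniformly in $\zeta$ and $\delta$. Write $\psi=\psi(\zeta,v)$ and note that $\Lambda_v(z)\lambda_v(z)\le C\lambda_{4v}(z)$. For (i), Lemma \ref{base}(c) and \eqref{Apareto} give
\[
V(\zeta,\zeta')\le C\Pi_1,\qquad\Pi_1\coloneqq\varpi_{\psi(\zeta,h)}(\tau)\lambda_{4h}(z).
\]

For (ii), put $\mu\coloneqq N(\zeta,\delta)$. We claim that
\begin{equation}\label{passage}
A(\zeta';v,\tau)N(\zeta',\delta)\le\Lambda_v(z)\,\varpi_{\psi\wedge\delta}(\tau)\,\mu(1+v\mu)^{\alpha_1-2}.
\end{equation}
If $\delta>\psi$, then $v\mu\le C$, and \eqref{passage} follows from Lemma \ref{base}(a), (c) and \eqref{Apareto}. If $\delta\le\psi$, then Lemma \ref{base}(b) and weak scaling give
\[
A(\zeta';v,\tau)\le\Lambda_v(z)/\psi,\qquad N(\zeta',\delta)\le\Lambda_v(z)v^{-1}(\psi/\delta)^{\alpha_1}.
\]
The product is at most $\Lambda_v(z)\delta^{-1}v^{-1}(\delta/\psi)^{1-\alpha_1}$. In this case $c\le v\mu\le C\psi/\delta$ and $\delta^{-1}\le C\varpi_\delta(\tau)$, so \eqref{passage} holds again.

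Let $s\coloneqq\delta-\tau$. For $r>s$, weak scaling gives
\[
n(\zeta',r)\le CN(\zeta',\delta)(\delta/s)^{\alpha_1}s^{\alpha_0}r^{-1-\alpha_0}.
\]
If $\tau\le\delta/2$, then $\delta/s\le2$. If $\tau>\delta/2$, then $\varpi_{\psi\wedge\delta}(\tau)\le2/\delta$. It follows that $V(\zeta,\zeta')n(\zeta',r)\le C\Pi_2$, where
\[
\Pi_2\coloneqq\frac{(1-\alpha_1)\mu}{(1+v\mu)^{2-\alpha_1}}\cdot\lambda_{4v}(z)\cdot\frac{\varpi_{\psi\wedge\delta}(\tau)+(1-\alpha_1)\delta^{\alpha_1-1}s^{-\alpha_1}}2\cdot\frac{\alpha_0s^{\alpha_0}}{r^{1+\alpha_0}}.
\]
We sample $\Pi_2$ by drawing $v,z,\tau,r$ in this order from the four factors, and we reject at once if $v>h$ or $\tau\ge\delta$.

Let $C_5$ be a common constant in the two bounds. A trial chooses (i) or (ii) with probability $1/2$ each and draws from the corresponding proposal, rejecting points outside the stated domain. It continues with probability $V/(C_5\Pi_1)$ or $Vn/(C_5\Pi_2)$, respectively, and then accepts if the procedure of Proposition \ref{coin} returns $1$. The accepted outcomes of one trial have the densities in (i) and (ii) divided by $2C_5$. Those densities have total mass one, so a trial succeeds with probability exactly $1/(2C_5)$. Repeating until success samples the step exactly, at expected cost at most $C$.

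\medskip\noindent
\textbf{The algorithm}: Start at $(0,0,x_0)$. At a state $(u,t,x)$ with $t<T$, let $t_j$ be the first grid point larger than $t$. Perform a step with
\begin{equation}\label{deltarule}
\delta=t_j-t\quad\text{if }t_j-t\le h/2,\qquad\delta=h/4\quad\text{otherwise}.
\end{equation}
Almost surely the step does not end at a grid point. If it ends with a jump over one or more grid points, assign to each of them the operational time, the position and the two endpoints of that jump. Stop when the physical time exceeds $T$.

The same rule defines a sequence of stopping times for any solution. Conditionally on the past, each step of that solution has the law (i)--(ii). Hence the simulated sequence of steps has the same law as the sequence of steps of the solution, and we may count steps along the solution.

\medskip\noindent
\textbf{The number of steps}: The operational durations of all steps sum to at most $E_T$, and $U(T)\le C(1+T)$ by Lemma \ref{clock}.

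Consider the steps in the first case of \eqref{deltarule}. Those without passage last for time $h$, so there are at most $E_T/h$ of them. A passage over $t_j$ happens at most once, and it implies $E_{t_j}>u\ge E_{t_{j-1}}$. So there are at most $\RR$ steps of this kind with passage.

Now let $\vartheta$ be the duration of a step in the second case. Either $\vartheta=h$, or the jumps during the step, each truncated at $1$, sum to at least $h/4$. The latter sum has conditional mean at most $C\E[\vartheta\mid\text{past}]$. Markov's inequality gives $1\le C\E[\vartheta\mid\text{past}]/h$. Summing over these steps shows that their expected number is at most $CU(T)$.

Thus the algorithm terminates almost surely, its output has the required law, and \eqref{cost} holds. The algorithm does not depend on the solution chosen, so all solutions give the same finite-dimensional distributions of $(E,X)$. This proves uniqueness in law.

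Finally, suppose that the mesh is at most $1$. We have $E_{t_j}>E_{t_{j-1}}$ exactly when $D_{E_{t_{j-1}}}<t_j$. Lemma \ref{clock}, applied at time $E_{t_{j-1}}$, gives $\E[E_{t_j}-E_{t_{j-1}}]\le C\,\P(E_{t_j}>E_{t_{j-1}})$. Summing over $j$ yields $U(T)\le C\E[\RR]$.
\end{proof}

\section{Exact simulation of time-changed SDEs: the \textit{inverse subordinator} case}\label{s4}

We return to \eqref{async} and \eqref{sync}, where $D$ is a subordinator independent of $B$, and express the assumptions through $\phi$. We suppose that $\phi$ satisfies weak lower and upper scaling at infinity:
\begin{equation}\label{WSC}
cy^{\alpha_0}\phi(\lambda)\le\phi(y\lambda)\le Cy^{\alpha_1}\phi(\lambda),\qquad y,\lambda\ge1,
\end{equation}
with $0<\alpha_0\le\alpha_1<1$. Conditions of this form also underlie the two-sided moment estimates of \cite[Theorem 2.1]{BJK}. In this section, constants may depend on $\phi$, $d$ and the bounds on the coefficients, but not on the grid.

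\begin{theorem}\label{sub}
Let $\phi\not\equiv0$ be a complete Bernstein function satisfying \eqref{WSC}, whose L\'evy density $n(r)$ is $O(r^{-1-\kappa})$ as $r\to\infty$ for some $\kappa>0$. Let $F$ and $G$ be bounded, uniformly Lipschitz in space and uniformly H\"older continuous in time, with $GG^\top$ uniformly positive definite. Let $X$ solve \eqref{async} or \eqref{sync} with $X_0=x_0$.

Then the values of $E$ and $X$ on any grid, together with the undershoots and overshoots of $D$, can be sampled exactly at finite expected cost from evaluations of $F$, $G$, $n$ and $\phi^{-1}$. On an equidistant grid of mesh $\Delta\le1$, the expected cost apart from input and output is at most
\[
C\,\frac{\phi(1/\Delta)}{\phi(1/T)}.
\]
For an $\alpha$-stable subordinator this equals $CL^\alpha$.
\end{theorem}

\begin{proof}
The upper bound in \eqref{WSC} forces the drift of $D$ to vanish. We first recall the proof of the standard estimate
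\begin{equation}\label{nphi}
rn(r)\asymp\phi(1/r),\qquad0<r\le1.
\end{equation}
Since $n$ is decreasing, $\phi(1/r)\ge n(r)\int_0^r(1-e^{-s/r})\,\dd s=rn(r)/e$. Conversely, let $r\le\theta<1$ and split the integral in $\phi(1/r)\le\int\min\{1,s/r\}n(s)\,\dd s$ at $\theta r$ and $r/\theta$. By the bound just proved and \eqref{WSC}, the first part is at most $C\theta^{1-\alpha_1}\phi(1/r)$. The last part is at most $2\phi(\theta/r)\le C\theta^{\alpha_0}\phi(1/r)$. For a small fixed $\theta$, the middle part therefore gives $(r/\theta)n(\theta r)\ge\phi(1/r)/2$. This proves \eqref{nphi} near zero, and positivity and continuity of $n$ extend it to $(0,1]$.

Condition \eqref{A2} follows from \eqref{WSC} and \eqref{nphi}. As $n$ is a mixture of exponentials and $ye^{-y}\le e^{-y/2}$, we have $r|n'(r)|\le n(r/2)\le Cn(r)$ on $(0,1]$, which gives \eqref{A3}. Condition \eqref{A4} holds after replacing $\alpha_0$ by $\alpha_0\wedge\kappa$, and \eqref{A5} holds with $\psi(v)=\min\{1,1/\phi^{-1}(1/v)\}$. Extended constantly to negative times, the coefficients satisfy \eqref{A1} for some $\rho<1$.

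Let $Y$ be the strong solution of $\dd Y_w=F\,\dd w+G\,\dd B_w$, with the coefficients evaluated at $(D_w,Y_w)$ for \eqref{async} and at $(w,Y_w)$ for \eqref{sync}. Then $(w,D_w,Y_w)$ is a solution in the sense of Section \ref{s3}. By \eqref{general} and pathwise uniqueness, $X=Y\circ E$. So Theorem \ref{main} applies.

On an equidistant grid, the strong Markov property of $D$ at $E_{t_{j-1}}$ gives
\[
\E[E_{t_j+\Delta}-E_{t_{j-1}}]\ge\P(E_{t_j}>E_{t_{j-1}})\,U(\Delta).
\]
Summing and using subadditivity of $U$, we get $\E[\RR]\le2U(T+\Delta)/U(\Delta)\le4U(T)/U(\Delta)$. It remains to use $U(t)\asymp1/\phi(1/t)$, which holds for all $t>0$ by \cite[Proposition III.1]{Bertoin}.
\end{proof}

\section{Remarks}\label{s5}

\begin{remark}[Comparison with the Euler--Maruyama scheme]
The scheme in \cite{BJK} makes $\RR$ nontrivial updates. For $\Delta\le1$, Theorem \ref{main} therefore produces exact grid values at a bounded multiple of its expected cost. More importantly, the grid need only contain the times of interest. The mean of any square-integrable function of $(X_{t_1},\ldots,X_{t_L})$ can be estimated without bias, to root mean-square error $\eps$, at expected cost $O(\eps^{-2})$. No continuity of the function is needed, and the exponent does not depend on the order of the subdiffusion.
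\end{remark}

\begin{remark}[Computing $\psi$ from $n$]\label{nopsi}
Finite expected cost can be achieved with evaluations of $F$, $a$ and $n$ alone. Let $\psi(\zeta,v)$ be the largest $2^{-k}$, $k\ge0$, with $vN(\zeta,2^{-k})\ge1$. It satisfies \eqref{A5} with $2K$ in place of $K$, and it is found with at most $C\log(e/v)$ evaluations of $n$.

In the recursions of Propositions \ref{density} and \ref{coin}, $\log(1/v)$ increases by at most $C$ in mean at each level, while the expected number of calls decreases geometrically. So each procedure now has expected cost at most $C\log(e/v)$. Since $\mu\le C/\delta$ in $\Pi_2$, a step has expected cost at most $C\log(e/\delta)$.

Let $\Delta_*\coloneqq\min\{h/4,\min_j(t_j-t_{j-1})\}$. The first step has $\delta\ge\Delta_*$. Given the past at the start of a step, the probability that the next step has $\delta\le y$ is at most $CL\Delta_*^{-2}y$ for $y\le\Delta_*/2$. Indeed, without passage the new physical time has a bounded density. With passage, by \eqref{deltarule}, a jump of size at least $\Delta_*/2$ must land in a set of length at most $Ly$, and $n\le C\Delta_*^{-2}$ for such sizes. Hence \eqref{cost} is multiplied by at most $C\log(eL/\Delta_*)$.
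\end{remark}

\begin{remark}[Scope of the results]\label{scope}
Theorem \ref{main} does not cover unbounded or degenerate coefficients, clocks with positive drift, or slowly varying Laplace exponents such as that of the gamma subordinator. The error bound \eqref{BJKrate} applies in all of these cases. Some nondegeneracy is necessary by Theorem \ref{sharp}(b), and we leave the other extensions open. The constants in our proof are large and depend on the dimension, and we have not tried to make the algorithm efficient in practice.
\end{remark}

\section{Sharpness of the cost bound}\label{s6}

The term $\E[\RR]$ in \eqref{cost} is the expected number of distinct values of $E$ in the output. We now show that the term $U(T)$ is needed even when a single value is requested. Recall that $U(T)=T^\alpha/\Gamma(1+\alpha)$ for an $\alpha$-stable subordinator. In the next theorem, an algorithm is any randomized procedure that learns about $F$ only through adaptively chosen point evaluations.

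\begin{theorem}\label{sharp}
Let $D$ be $\alpha$-stable. Consider \eqref{sync} with $d=1$, $X_0=0$, and $F=F(u)$ ranging over the functions with $|F|\le1$ and Lipschitz constant at most $2$.
\begin{enumerate}[(a)]
\item Let $G\equiv1$. There are $c,T_0>0$, depending only on $\alpha$, such that the following holds for $T\ge T_0$. If an algorithm samples $X_T$ exactly for every such $F$, using at most $J$ evaluations on average, then $J\ge cT^\alpha$.
\item Let $G\equiv0$ and $T>0$. No almost surely terminating algorithm samples $X_T$ exactly for every such $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\chi$ be the tent function of height $1$ on $[0,1]$. Take $F(u)=\sum_{k\ge0}\xi_k\chi(u-k)$, where the $\xi_k$ are independent signs with mean $\eps$. Then $X_T=\int_0^{E_T}F(u)\,\dd u+B_{E_T}$.

If $\eps=0$, symmetry gives $\P(X_T>0)=1/2$. If $\eps>0$, then given $E_T=s\ge2$, the variable $X_T$ has mean at least $\eps s/4$ and variance at most $2s$. Hence $\P(X_T\le0\mid E_T=s)\le32/(\eps^2s)$. Since $E_T$ has the law of $T^\alpha E_1$ and $E_1>0$, there is $C_0$ such that $\eps=C_0T^{-\alpha/2}$ gives $\P(X_T>0)\ge0.9$ for all large $T$.

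Stop the algorithm if it requests more than $10J$ evaluations. By Markov's inequality, this changes each of the two probabilities by at most $0.1$. Every evaluation reveals at most one new sign. So the total variation distance between $\lfloor10J\rfloor$ fair signs and $\lfloor10J\rfloor$ signs of mean $\eps$ is at least $0.2$. The relative entropy of one biased sign with respect to a fair one is at most $\eps^2$, so Pinsker's inequality gives $0.04\le5J\eps^2$. This proves (a).

(b) Let $F_k$ be a function in the class that is positive on $I_k=(2^{-k-1},2^{-k})$ and zero elsewhere. On input $F\equiv0$, an exact algorithm returns $0$ almost surely. It makes finitely many evaluations, so the probability that it evaluates in $I_k$ tends to $0$. When it does not, its runs on $0$ and on $F_k$ coincide. Hence, on input $F_k$, it returns $0$ with probability tending to $1$. But for $F_k$ we have $\P(X_T>0)\ge\P(E_T>2^{-k})\to1$, a contradiction.
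\end{proof}

\end{document}
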